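\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\title{A short construction of modified wave operators without loss of regularity for long range Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nakanishi and of Ginibre and Velo on the Cauchy problem at infinite time for the Hartree equation with potential $|x|^{-\gamma}$, $1/2<\gamma<1$. It yields existence, uniqueness and continuous dependence, without loss of regularity, down to the critical exponent (excluded). The linearized flow is estimated only in $L^2$ and in one Sobolev space of order larger than $n/2$, where the estimate is elementary, and the fixed point is taken on the potential. No Besov spaces, Littlewood--Paley decompositions or low regularity commutator estimates are needed.
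\end{abstract}

\noindent MSC: Primary 35P25. Secondary 35B40, 35Q40, 35Q55.

\noindent Key words: Hartree equation, modified wave operators, long range scattering.

\section{Introduction}

We consider the Hartree equation
\begin{equation}\label{H}
i\partial_t u=-\tfrac12\Delta u+g(u)u,\qquad g(u)=K|u|^2,\qquad Kf=\kappa|x|^{-\gamma}\star f,
\end{equation}
in space dimension $n\ge2$, with $\kappa\in\R$ and $1/2<\gamma<1$. The interaction is of long range, so that solutions resemble free waves only after correction by a divergent phase. The construction of the modified wave operators rests on solving \eqref{H} near $t=\infty$ with such a behaviour prescribed in terms of an asymptotic state $u_0$. Our aim is to do this as simply as possible.

Ginibre and Velo \cite{GV0} solved that problem for large regular data, with a loss of derivatives. Nakanishi (\cite{N1} for $\gamma=1$, \cite{N2} for $1/2<\gamma<1$) removed the loss and treated $u_0$ in $FH^\rho=\jb{x}^{-\rho}L^2$ under the scaling subcritical condition $\rho>1-\gamma/2$. His proof uses the local conservation of mass and delicate phase estimates. Ginibre and Velo \cite{GV1} replaced the phase estimates by energy estimates, and later extended their method to $1/3<\gamma<1/2$ \cite{GV2}. The conservation law also plays a central part in the recent papers \cite{HX,X}, which concern the forward problem for other values of $\gamma$.

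The proof in \cite{GV1} is the simplest one that we know. It requires a commutator estimate in Besov spaces, a parabolic regularization, a H\"older estimate in time, a Besov estimate for exponentials, and a long estimate for the difference of two solutions with different data. We keep the parametrization of \cite{GV1} and Nakanishi's use of the conservation law, and we dispense with these five steps.

Let us recall the parametrization. Let $U(t)=\exp(it\Delta/2)$, let $F$ be the Fourier transform and let $\widetilde w(t)=U(-t)w(t)$. The pseudoconformal inversion $w\mapsto w_c$ is the involution given by either of the formulas
\begin{equation}\label{pc}
w(t,x)=(it)^{-n/2}e^{ix^2/2t}\,\overline{w_c}(1/t,x/t),\qquad \widetilde w(t)=\overline{F\widetilde w_c(1/t)} .
\end{equation}
It sends $t=\infty$ to $t=0$ and turns \eqref{H} into
\begin{equation}\label{Hc}
i\partial_tu_c=-\tfrac12\Delta u_c+t^{\gamma-2}g(u_c)u_c .
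\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\omega=(-\Delta)^{1/2}$, $\chi_L=\chi(t^{1/2}\omega)$ and $v_0=\overline{Fu_0}$, one sets
\begin{equation}\label{phi}
u_c=e^{-i\varphi}v,\qquad \varphi=-(1-\gamma)^{-1}t^{\gamma-1}\chi_L\,g(v_0),\qquad s=\nabla\varphi,
\end{equation}
and looks for $v$ continuous up to $t=0$, with $v(0)=v_0$.

For a real function $h$ of space time, the substitution $w=e^{-i\varphi}v$ takes the linear equation
\begin{equation}\label{linw}
i\partial_tw=-\tfrac12\Delta w+Vw,\qquad V=t^{\gamma-2}g(v_0)+h,
\end{equation}
into
\begin{gather}
i\partial_tv=Lv,\qquad L=L(v_0,h)=-\tfrac12\Delta+is\cdot\nabla+q,\label{lin}\\
q=\tfrac i2\nabla\cdot s+\tfrac12|s|^2+\big(t^{\gamma-2}g(v_0)-\partial_t\varphi\big)+h.\label{q}
\end{gather}
The problem to be solved is therefore
\begin{equation}\label{NL}
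i\partial_tv=L(v_0,G(v))v,\qquad v(0)=v_0,
\end{equation}
where
\begin{equation}\label{G}
G(v)(t)=t^{\gamma-2}\big(g(v(t))-g(v(0))\big).
\end{equation}

Two observations shorten the proof. First, even for the roughest admissible $v_0$, the coefficients $q$ and $\nabla s$ are multipliers of $H^k$ for some $k>n/2$, with norms integrable at $t=0$. In \cite{GV1} the equation \eqref{lin} is studied in $H^r$ for $r<n/2$, where its commutators are difficult. In $H^k$ they are bounded by Young's inequality, and since the flow is unitary in $L^2$, interpolation gives all the exponents in between.

Second, we take $h$ rather than $v$ as the unknown. (Equations for the potential are familiar in other Hartree problems, see for instance \cite{LS}.) The contraction then acts on a set which does not depend on $v_0$. Continuity in $v_0$ follows from that of the linear flow, and no estimate comparing two different phases near $t=0$ is needed.

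The result is the following.

\begin{proposition}\label{main}
Let $1/2<\gamma<1$, $1-\gamma/2<\rho\le n/2$ and $a>0$. There exists $T_\infty\ge1$ with the following properties.

(1) Let $u_0\in FH^\rho$ with $a_0=\|u_0\|_{FH^\rho}\le a$. Then \eqref{H} has a unique solution $u$ on $[T_\infty,\infty)$ such that the function $v$ defined by \eqref{pc} and \eqref{phi} satisfies $\widetilde v_c\in\cC([T_\infty,\infty),FH^\rho)$ and
\[
\widetilde v_c(t)\to u_0\quad\text{in $FH^\rho$ as $t\to\infty$}.
\]
Moreover $\widetilde u\in\cC([T_\infty,\infty),FH^\rho)$ and, with $C$ independent of $a$ and $u_0$,
\begin{equation}\label{growth}
\|\widetilde u(t)\|_{FH^\rho}\le Ca_0\big(1+a_0^2t^{1-\gamma}\big)^{\rho}\qquad\text{for } t\ge T_\infty.
\end{equation}

(2) On the ball $\|u_0\|_{FH^\rho}\le a$, the map $u_0\mapsto\widetilde v_c$ is continuous with values in $L^\infty([T_\infty,\infty),FH^\rho)$, and the map $u_0\mapsto\widetilde u$ is continuous with values in $L^\infty([T_\infty,T_1],FH^\rho)$ for every finite $T_1>T_\infty$.
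\end{proposition}

This contains Proposition 1.1 of \cite{GV1}, where $\rho<n/2$, the exponent in \eqref{growth} is $1+[\rho]$, and Part (2) requires $\rho>3/4$. Continuity without the last restriction is already part of the result of \cite{N2}, in a different parametrization.

By \eqref{pc}, $\widetilde w(t)=\overline{FU(-1/t)w_c(1/t)}$. Now $U$ is a strongly continuous unitary group in $H^\rho$, and $f\mapsto\overline{Ff}$ is an isometry of $H^\rho$ onto $FH^\rho$ which sends $v_0$ to $u_0$. Hence Proposition \ref{main} is a restatement of Propositions \ref{exist}, \ref{uc} and \ref{cont} below, with $T_\infty=1/T$.

Section 2 contains the preliminary estimates. The linear equation \eqref{lin} is solved in Section 3 and the nonlinear problem \eqref{NL} in Section 4. Section 5 deals with the dependence on the data.

\section{Notation and basic estimates}

We write $\|\cdot\|$ for the $L^2$ norm, $\widehat f=Ff$, $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^r}=\|\jb{\omega}^rf\|$. Equations are understood in the sense of distributions for $t>0$. Recall that $K$ is a constant multiple of $\omega^{\gamma-n}$. By \emph{interpolation} we mean the following classical fact \cite{BL}: a linear operator of norm $A_0$ in $L^2$ and $A_1$ in $H^r$ has norm at most $A_0^{1-\theta}A_1^\theta$ in $H^{\theta r}$ for $0\le\theta\le1$.

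Since $\gamma>1/2$ and $\rho>1-\gamma/2$, we can fix once and for all $\lambda>0$ such that
\begin{equation}\label{par}
6\lambda\le2\gamma-1,\qquad \sigma:=1-\gamma/2+2\lambda\le\rho .
\end{equation}
We put $k=n/2+2\lambda$. Then $1/2<\sigma<1<k$ and $\rho<k$. Constants $C$ depend only on $n,\gamma,\kappa,\rho,\lambda$ and $\chi$. We use the two norms
\[
\|f\|_X=\big\||\xi|^{n/2}\big(|\xi|^{2\lambda}+|\xi|^{-2\lambda}\big)\widehat f\,\big\|,\qquad
\|f\|_Y=\big\||\xi|^{2\sigma-n/2}\widehat f\,\big\|,
\]
the first for potentials and the second for densities. By the Schwarz inequality,
\begin{equation}\label{X}
\|\widehat f\|_{L^1}+\big\||\xi|^k\widehat f\,\big\|\le C\|f\|_X .
\end{equation}
Thus $X=\{f:\widehat f\in L^1,\ \|f\|_X<\infty\}$ is a Banach space embedded in $L^\infty$.

The first lemma is of a type long used for quasilinear equations in spaces of order larger than $n/2$ (see for instance \cite{ST}).

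\begin{lemma}\label{mult}
Let $f\in X$ and $0\le r\le k$. Then
\begin{align}
\|fw\|_{H^r}&\le C\|f\|_X\|w\|_{H^r},\label{m1}\\
\big\|[\jb{\omega}^k,f]\nabla w\big\|&\le C\|\nabla f\|_X\|w\|_{H^k}&&\text{if }\nabla f\in X,\label{m2}\\
\|e^{if}w\|_{H^r}&\le C(1+\|f\|_X)^r\|w\|_{H^r}&&\text{if $f$ is real}.\label{m3}
\end{align}
As an operator in $H^r$, $e^{if}$ is a Lipschitz function of $f$ on bounded subsets of $X$.
\end{lemma}

\begin{proof}
Let $P=(\jb{\eta}+|\xi-\eta|)^k\le C(\jb{\eta}^k+|\xi-\eta|^k)$. Since $k>n/2$, we have $\|\widehat w\|_{L^1}\le C\|w\|_{H^k}$. Young's inequality and \eqref{X} then give
\[
\Big\|\int P\,|\widehat f(\xi-\eta)|\,|\widehat w(\eta)|\,d\eta\Big\|\le C\|f\|_X\|w\|_{H^k}.
\]
As $\jb{\xi}^k\le P$, this proves \eqref{m1} for $r=k$. The case $r=0$ is clear and the others follow by interpolation. By the mean value theorem, $|\jb{\xi}^k-\jb{\eta}^k|\,|\eta|\le k|\xi-\eta|P$, so that the same bound applied to $\nabla f$ proves \eqref{m2}.

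The last statement follows from \eqref{m1} and the exponential series. Let $f$ be real and let $A_r$ be the norm of $e^{if}$ in $H^r$. From
\[
\nabla(e^{if}w)=e^{if}\big(\nabla w+i\nabla(fw)-if\nabla w\big)
\]
and \eqref{m1} we get $A_{r+1}\le C(1+\|f\|_X)A_r$ for $0\le r\le k-1$. Since $A_0=1$, this gives \eqref{m3} for $r=1$, then for $0\le r\le1$ by interpolation, and then for all $r\le k$ by induction.
\end{proof}

The next lemma is a case of the Sobolev product law \cite{BCD}. We include its proof.

\begin{lemma}\label{prod}
For $v,w\in H^\sigma$,
\begin{equation}\label{p}
\|K(\bar vw)\|_X+\|\bar vw\|_Y+\|\omega^{-1}(\bar v\nabla w)\|_Y\le C\|v\|_{H^\sigma}\|w\|_{H^\sigma}.
\end{equation}
In particular $g$ is continuous from $H^\sigma$ to $X$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{law}
\|\omega^{-r_3}(vw)\|\le C\|\omega^{r_1}v\|\,\|\omega^{r_2}w\|\quad\text{if } r_1+r_2+r_3=n/2\text{ and all } r_i<n/2 .
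\end{equation}
The three terms of \eqref{p} correspond to $r_1=r_2=\gamma/2\pm\lambda\in(0,\sigma)$, to $r_1=r_2=\sigma$, and to $(r_1,r_2)=(\sigma,\sigma-1)$. The last choice is allowed because $\sigma>1/2$.

By duality, \eqref{law} amounts to bounding the integral of $\prod_i|\xi_i|^{-r_i}f_i(\xi_i)$ over $\xi_1+\xi_2+\xi_3=0$ by $C\prod_i\|f_i\|$, for $f_i\ge0$. By symmetry we may restrict to the region where $|\xi_1|$ is the smallest of the $|\xi_i|$. There $|\xi_2|/2\le|\xi_3|\le2|\xi_2|$, and the Schwarz inequality bounds the integral by
\[
C\|f_1\|\,\|f_3\|\Big(\int f_2(\xi_2)^2\,|\xi_2|^{2r_1-n}\int_{|\xi_1|\le|\xi_2|}|\xi_1|^{-2r_1}\,d\xi_1\,d\xi_2\Big)^{1/2}\le C\prod_i\|f_i\|.\qedhere
\]
\end{proof}

All the powers of $t$ that we need come from the following lemma.

\begin{lemma}\label{cut}
Let $0<t\le1$ and $j\in\{0,1,2\}$. Let $m$ be a bounded function, supported in $[1,\infty)$ if $j=0$ and in $[0,2]$ if $j=1,2$. Then
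\[
t^{\gamma-1}\|\omega^j\,m(t^{1/2}\omega)Kf\|_X\le C\,t^{\lambda-j/2}\,\|m\|_{L^\infty}\|f\|_Y .
\]
\end{lemma}

\begin{proof}
Comparing the weights of $X$ and $Y$, we have to bound $\ell^j\mu(\ell)$ on the support of $m(t^{1/2}\ell)$, where
\[
\mu(\ell)=\ell^{\gamma-2\sigma}(\ell^{2\lambda}+\ell^{-2\lambda})=\ell^{2\gamma-2-2\lambda}+\ell^{2\gamma-2-6\lambda}.
\]
The function $\mu$ is decreasing, while $\ell\mu$ and $\ell^2\mu$ are increasing by \eqref{par}. In each case the supremum is therefore at most $Ct^{-j/2}\mu(t^{-1/2})\le Ct^{1-\gamma+\lambda-j/2}$.
\end{proof}

Let $\|v_0\|_{H^\sigma}\le a$. The phase $\varphi$ is real, and because of the cut-off, $\varphi$ and all its space derivatives belong to $\cC^1((0,1],X)$. Furthermore
\[
t^{\gamma-2}g(v_0)-\partial_t\varphi=t^{\gamma-2}m(t^{1/2}\omega)g(v_0),\qquad m(\ell)=1-\chi(\ell)+\frac{\ell\chi'(\ell)}{2(1-\gamma)},
\]
and $m$ vanishes on $[0,1]$. Lemmas \ref{prod} and \ref{cut} thus give, for $0<t\le1$,
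\begin{gather}
\|\varphi\|_X\le Ca^2t^{\gamma-1},\qquad \|s\|_X\le Ca^2t^{\lambda-1/2},\label{s1}\\
\|\nabla s\|_X+\|t^{\gamma-2}g(v_0)-\partial_t\varphi\|_X\le Ca^2t^{\lambda-1}.\label{s2}
\end{gather}

We finally estimate the map $G$ of \eqref{G}. As in \cite{N1,N2,GV1}, the low frequencies are controlled by the conservation of mass. We write $|v|_t=\sup_{0\le t'\le t}\|v(t')\|_{H^\sigma}$.

\begin{lemma}\label{dens}
Let $0<T\le1$ and $\|v_0\|_{H^\sigma}\le a$. For $i=1,2$, let $v_i\in\cC([0,T],H^\sigma)$ solve \eqref{lin} with $L=L(v_0,h_i)$, for some real $h_i\in L^1_{loc}((0,T],X)$. Then for $0<t\le T$
\begin{equation}\label{d}
\|G(v_1)(t)-G(v_2)(t)\|_X\le C_1(1+a^2)\,t^{\lambda-1}\big(|v_1|_t+|v_2|_t\big)|v_1-v_2|_t ,
\end{equation}
with a constant $C_1\ge1$. In particular, taking $v_2=0$,
\begin{equation}\label{d0}
\|G(v_1)(t)\|_X\le C_1(1+a^2)\,t^{\lambda-1}|v_1|_t^2 .
\end{equation}
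\end{lemma}

\begin{proof}
Let $v$ be one of the $v_i$. Then $w=e^{-i\varphi}v\in\cC((0,T],H^\sigma)$ solves \eqref{linw}, so that $w_\varepsilon=\chi(\varepsilon\omega)w$ satisfies
\[
\partial_t|w_\varepsilon|^2=-\nabla\cdot\im(\bar w_\varepsilon\nabla w_\varepsilon)+2\im\big(\bar w_\varepsilon\,\chi(\varepsilon\omega)(Vw)\big).
\]
Since $V$ is real, the last term tends to zero in $L^1_{loc}((0,T],L^1)$ as $\varepsilon\to0$. The map $w\mapsto\bar w\nabla w$ is continuous from $H^{1/2}$ to $\mathcal S'$, and $\bar w\nabla w=\bar v\nabla v-is|v|^2$. Hence
\begin{equation}\label{cons}
\partial_t|v|^2=\nabla\cdot\big(s|v|^2-\im(\bar v\nabla v)\big).
\end{equation}

Let $D=|v_1|^2-|v_2|^2$, $J=\im(\bar v_1\nabla v_1-\bar v_2\nabla v_2)$ and $A=(|v_1|_t+|v_2|_t)|v_1-v_2|_t$. By \eqref{p}, \eqref{m1} and \eqref{s1}, for $t'\le t$,
\[
\|D(t')\|_Y+\|\omega^{-1}J(t')\|_Y\le CA,\qquad \|(sD)(t')\|_Y\le Ca^2(t')^{\lambda-1/2}A .
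\]
These bounds are integrable and $D\in\cC([0,T],L^1)$. We may therefore integrate \eqref{cons} from $0$ to $t$ and write, with $\chi_L$ taken at time $t$,
\[
D(t)-D(0)=(1-\chi_L)\big(D(t)-D(0)\big)+\chi_L\nabla\cdot\int_0^t sD\,dt'-\chi_L\nabla\cdot\int_0^tJ\,dt' .
\]
We apply $t^{\gamma-2}K$ and use Lemma \ref{cut} with $j=0,1,2$ for the three terms respectively. The left hand side of \eqref{d} is then at most
\[
CA\,t^{-1}\big(t^\lambda+t^{\lambda-1/2}\,a^2t^{\lambda+1/2}+t^{\lambda-1}\,t\big)\le C(1+a^2)\,t^{\lambda-1}A.\qedhere
\]
\end{proof}

\section{The linear Cauchy problem for $v$}

In this section $a>0$, $b\ge(1+a^2)^2$ and $0<T\le1$ are arbitrary. We define
\begin{align*}
\cB&=\{h\in L^1((0,T),X):\ h\text{ real},\ \|h(t)\|_X\le b\,t^{\lambda-1}\text{ a.e.}\},\\
\cP&=\{v_0\in H^\sigma:\ \|v_0\|_{H^\sigma}\le a\}\times\cB .
\end{align*}
We give $\cB$ the metric of $L^1((0,T),X)$, for which it is complete, and $\cP$ the product metric. For $(v_0,h)\in\cP$, it follows from \eqref{q}, \eqref{m1}, \eqref{s1} and \eqref{s2} that
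\begin{equation}\label{qb}
\|qw\|_{H^r}\le Cb\,t^{\lambda-1}\|w\|_{H^r},\qquad0\le r\le k.
\end{equation}

Away from $t=0$ the linear problem is elementary. The function $\widetilde w$ associated with a solution of \eqref{linw} obeys $i\partial_t\widetilde w=U(-t)VU(t)\widetilde w$. By \eqref{m1}, this is a linear differential equation in $H^r$, $0\le r\le k$, whose generator is bounded, has a norm locally integrable in $(0,T]$, and is self-adjoint in $L^2$. It is solved by iteration, and its propagator is continuous in norm as a function of $V\in L^1((t',T),X)$ for each $t'>0$.

Multiplying by $e^{\pm i\varphi}$ and using Lemma \ref{mult}, we obtain the propagator $S(t,t')$ of \eqref{lin} for $0<t'\le t\le T$. It is unitary in $L^2$, and bounded and strongly continuous in $H^r$. For fixed $t'$ it is continuous in norm as a function of $(v_0,h)\in\cP$, uniformly in $t\in[t',T]$. Finally, every solution $v\in\cC([t',T],L^2)$ of $i\partial_tv=Lv+z$ with $z\in L^1((t',T),L^2)$ satisfies
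\begin{equation}\label{duh}
v(t)=S(t,t')v(t')-i\int_{t'}^tS(t,\tau)z(\tau)\,d\tau .
\end{equation}

The next proposition is the only energy estimate of the paper.

\begin{proposition}\label{energy}
Let $(v_0,h)\in\cP$, $0\le r\le k$ and $0<t'\le t\le T$. Then
\begin{equation}\label{E}
\|S(t,t')w\|_{H^r}\le E\|w\|_{H^r},\qquad E=\exp(CbT^\lambda).
\end{equation}
\end{proposition}

\begin{proof}
By interpolation it is enough to take $r=k$. Let $v(t)=S(t,t')w$. Then $\jb{\omega}^kv$ solves \eqref{lin} with the source term
\[
z=i[\jb{\omega}^k,s]\cdot\nabla v+\jb{\omega}^k(qv)-q\jb{\omega}^kv .
\]
By \eqref{m2}, \eqref{s2} and \eqref{qb}, $\|z\|\le Cb\,t^{\lambda-1}\|v\|_{H^k}$. From \eqref{duh} and unitarity we get
\[
\|v(t)\|_{H^k}\le\|w\|_{H^k}+Cb\int_{t'}^t\tau^{\lambda-1}\|v(\tau)\|_{H^k}\,d\tau ,
\]
and Gronwall's lemma gives \eqref{E}.
\end{proof}

Letting $t'\to0$ in \eqref{duh}, we see that every solution $v\in\cC([0,T],H^r)$ of $i\partial_tv=Lv+z$ with $z\in L^1((0,T),H^r)$ satisfies
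\begin{equation}\label{inh}
\|v(t)\|_{H^r}\le E\Big(\|v(0)\|_{H^r}+\int_0^t\|z(\tau)\|_{H^r}\,d\tau\Big).
\end{equation}
We now solve \eqref{lin} from time zero by Cook's method \cite{C}.

\begin{proposition}\label{zero}
Let $0\le r\le k$, $(v_0,h)\in\cP$ and $w\in H^r$. Then \eqref{lin} has a unique solution $v\in\cC([0,T],H^r)$ with $v(0)=w$. It satisfies $\|v(t)\|_{H^r}\le E\|w\|_{H^r}$, and the map $(v_0,h,w)\mapsto v$ is continuous from $\cP\times H^r$ to $\cC([0,T],H^r)$.
\end{proposition}

\begin{proof}
Uniqueness and the bound follow from \eqref{inh}. By that bound and linearity, it suffices to prove existence and continuity in $(v_0,h)$ for fixed $w$.

For $w'\in H^{k+2}$, \eqref{m1}, \eqref{s1} and \eqref{qb} give $\|Lw'\|_{H^r}\le Cb\,t^{\lambda-1}\|w'\|_{H^{k+2}}$. We apply \eqref{duh} to the constant function $w'$, with $z=-Lw'$, and use \eqref{E}. This yields
\[
\|S(t,t')w-w\|_{H^r}\le(E+1)\|w-w'\|_{H^r}+CEb\,t^\lambda\|w'\|_{H^{k+2}}.
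\]
Let $\delta(\varepsilon)$ be the supremum of the left hand side over $0<t'\le t\le\varepsilon$ and $(v_0,h)\in\cP$. Since $H^{k+2}$ is dense in $H^r$, $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Define $v^\varepsilon(t)=w$ for $t\le\varepsilon$ and $v^\varepsilon(t)=S(t,\varepsilon)w$ for $t\ge\varepsilon$. Then $v^\varepsilon\in\cC([0,T],H^r)$ depends continuously on $(v_0,h)$. For $\varepsilon'<\varepsilon$, the difference $v^{\varepsilon'}(t)-v^\varepsilon(t)$ has norm at most $\delta(\varepsilon)$ if $t\le\varepsilon$, hence at most $E\delta(\varepsilon)$ for all $t$, by \eqref{E}. Thus $v^\varepsilon$ converges in $\cC([0,T],H^r)$, uniformly on $\cP$. The limit $v$ is continuous in $(v_0,h)$ and satisfies $v(0)=w$ and $v(t)=S(t,t')v(t')$ for $0<t'\le t$.
\end{proof}

\section{The nonlinear Cauchy problem for $v$ and $u_c$}

\begin{proposition}\label{exist}
For every $a>0$ there exists $T\in(0,1]$ such that, for $\|v_0\|_{H^\rho}\le a$, the problem \eqref{NL} has a unique solution $v\in\cC([0,T],H^\rho)$. That solution satisfies $\|v(t)\|_{H^\rho}\le2\|v_0\|_{H^\rho}$.
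\end{proposition}

\begin{proof}
Let first $b$ and $T$ be arbitrary as in Section 3. For $h\in\cB$, let $v_h\in\cC([0,T],H^\rho)$ be the solution of \eqref{lin} with $v_h(0)=v_0$ given by Proposition \ref{zero}, and set
\[
\Gamma(v_0,h)=G(v_h).
\]
By Lemma \ref{prod}, this is a real element of $\cC((0,T],X)$. We have $|v_h|_T\le Ea$. The difference $v_{h_1}-v_{h_2}$ vanishes at $t=0$ and solves \eqref{lin} with $h=h_1$ and with the source term $(h_1-h_2)v_{h_2}$. By \eqref{inh} and \eqref{m1},
\[
|v_{h_1}-v_{h_2}|_t\le CE^2a\int_0^t\|h_1-h_2\|_X\,d\tau .
\]
Since $a^2(1+a^2)\le b$, \eqref{d} now gives
\begin{equation}\label{lip}
\|\Gamma(v_0,h_1)(t)-\Gamma(v_0,h_2)(t)\|_X\le C_2E^3b\,t^{\lambda-1}\int_0^t\|h_1-h_2\|_X\,d\tau .
\end{equation}

\emph{Existence.} Take $b=4C_1(1+a^2)^2$, and $T$ so small that $E\le2$ and $16\,C_2bT^\lambda\le\lambda$. Then $\Gamma(v_0,\cdot)$ maps $\cB$ into itself by \eqref{d0}, and is a contraction of ratio $1/2$ by \eqref{lip}. If $h$ is its fixed point, $v_h$ solves \eqref{NL}. The bound in $H^\rho$ is that of Proposition \ref{zero}.

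\emph{Uniqueness.} Let $v_1,v_2\in\cC([0,T],H^\rho)$ solve \eqref{NL}, and let $h_i=G(v_i)\in\cC((0,T],X)$. By \eqref{d0}, both $h_i$ lie in $\cB$ for some possibly larger $b$. By Proposition \ref{zero}, $v_i=v_{h_i}$, so that $h_i=\Gamma(v_0,h_i)$. The estimate \eqref{lip} holds for this $b$ too, and Gronwall's lemma gives $h_1=h_2$. Hence $v_1=v_2$.
\end{proof}

\begin{proposition}\label{uc}
Let $v$ be the solution of Proposition \ref{exist} and let $a_0=\|v_0\|_{H^\rho}$. Then $u_c=e^{-i\varphi}v$ is the only solution of \eqref{Hc} in $(0,T]$ for which $e^{i\varphi}u_c$ extends to an element of $\cC([0,T],H^\rho)$ with value $v_0$ at $t=0$. It belongs to $\cC((0,T],H^\rho)$ and satisfies
\[
\|u_c(t)\|_{H^\rho}\le Ca_0\big(1+a_0^2t^{\gamma-1}\big)^\rho .
\]
\end{proposition}

\begin{proof}
In this class, \eqref{Hc} is equivalent to \eqref{NL} because $g(u_c)=g(v)$. The continuity follows from $\varphi\in\cC((0,T],X)$ and Lemma \ref{mult}. The bound follows from \eqref{m3} and from \eqref{s1} with $a_0$ in place of $a$.
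\end{proof}

\section{Continuous dependence on the data}

\begin{proposition}\label{cont}
Let $a$ and $T$ be as in Proposition \ref{exist}. On the ball $\|v_0\|_{H^\rho}\le a$, the map $v_0\mapsto v$ is continuous with values in $\cC([0,T],H^\rho)$, and the map $v_0\mapsto u_c$ is continuous with values in $\cC([t_1,T],H^\rho)$ for every $t_1\in(0,T)$.
\end{proposition}

\begin{proof}
Let $v_{0j}\to v_0$ in that ball, and let $h_j$ and $h$ be the corresponding fixed points in $\cB$. The contraction property gives
\[
\|h_j-h\|_{L^1((0,T),X)}\le2\int_0^T\|\Gamma(v_{0j},h)(t)-\Gamma(v_0,h)(t)\|_X\,dt .
\]
The integrand is at most $2b\,t^{\lambda-1}$. It tends to zero for each $t>0$, by Proposition \ref{zero} and the continuity of $g:H^\sigma\to X$. Hence $h_j\to h$ in $\cB$ by dominated convergence.

Proposition \ref{zero} with $r=\rho$, applied to the triples $(v_{0j},h_j,v_{0j})$, now shows that the solutions $v_j$ converge to $v$ in $\cC([0,T],H^\rho)$. Finally $g(v_{0j})\to g(v_0)$ in $X$, so that the phases $\varphi_j$ converge to $\varphi$ in $\cC([t_1,T],X)$. By Lemma \ref{mult}, $e^{-i\varphi_j}v_j\to e^{-i\varphi}v$ in $\cC([t_1,T],H^\rho)$.
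\end{proof}

\end{document}
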